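\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, paralist, hyperref}

\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\newcommand\cE{\mathcal{E}} \newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}} \newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}} \newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}} \newcommand\cP{\mathcal{P}}
\newcommand\cV{\mathcal{V}} \newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}} \newcommand\cZ{\mathcal{Z}}
\newcommand\oh{\mathcal{O}}
\newcommand\fm{\mathfrak{m}} \newcommand\fn{\mathfrak{n}}
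\newcommand\GG{\mathbb{G}} \newcommand\QQ{\mathbb{Q}} \newcommand\ZZ{\mathbb{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\red}{\mathrm{red}}
\renewcommand{\bar}{\overline}

\begin{document}

\title[The formal local quotient structure of Artin stacks]
{An elementary proof of the formal local quotient structure of Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alper proved that the infinitesimal neighborhoods of a closed point with
linearly reductive stabilizer on an Artin stack are quotients of affine schemes
by the stabilizer. We give a proof that uses no cotangent complex, obstruction
class or higher cohomology. It rests on a single lemma, proved by choosing a
subsheaf of least length. The same lemma deforms the stabilizer over an
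arbitrary base and gives the uniqueness statements.
\end{abstract}

\maketitle

\section{Introduction}

How much of an Artin stack near a point is described by an action of the
stabilizer of that point? For linearly reductive stabilizers, the main theorem
of \cite{alper} answers this question to every finite order. Our purpose is to
derive that theorem directly from the complete reducibility of representations.

Let $\cX$ be a locally noetherian Artin stack over a scheme $S$, and let
$\xi \in |\cX|$ be a closed point whose stabilizer is affine and linearly
reductive. Write $\cX_n \subseteq \cX$ for the closed substack cut out by the
$(n+1)$st power of the ideal of the residual gerbe $\cG_\xi$.

\begin{theorem}[{\cite[Theorem 1]{alper}}] \label{main}
Let $x \colon \Spec k \to \cX$ represent $\xi$, and let $s \in S$ be its image.
\begin{enumeratei}
\item If $S = \Spec k$, then $\cX_n \cong [U_n/G_x]$ for an affine scheme $U_n$
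with a $G_x$-action. When $G_x$ is smooth, $U_n$ is unique up to equivariant
isomorphism.

\item Assume that $k/k(s)$ is finite and separable, and let
$(S',s') \to (S,s)$ be \'etale with $k(s') = k$. Put
$S'_n = \Spec \oh_{S',s'}/\fm_{s'}^{n+1}$, and let $\cX'_n$ be the connected
component of $\cX_n \times_S S'$ containing $(x,s')$. Then $G_x$ extends to a
flat, affine, linearly reductive group scheme $G_n \to S'_n$, and
$\cX'_n \cong [U_n/G_n]$ over $S'_n$ for an affine scheme $U_n$. When $G_x$ is
smooth, $G_n$ is smooth and is the unique smooth extension of $G_x$ up to
isomorphism, and $U_n$ is unique up to equivariant isomorphism.
\end{enumeratei}
All of these data can be chosen compatibly as $n$ varies. Presentations are
required to restrict to the tautological presentation
$BG_x = [\Spec k/G_x]$ in order zero.
\end{theorem}

Remarks \ref{normalization} and \ref{component} compare this wording with the
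original. In \cite{alper}, part (ii) assumes that $G_x$ is smooth. We need that
assumption only for uniqueness.

Equivariant structures on versal deformations were constructed by Pinkham
\cite{pinkham} and Rim \cite{rim}. Alper's proof follows the treatment of stacks
with finite inertia by Abramovich, Olsson and Vistoli \cite{tame}, and extends
the torsor $\Spec k \to BG_x$ across one square-zero thickening at a time. It is
brief because the work is done by the results it quotes: Olsson's obstruction
theory for morphisms of stacks \cite{olsson}, the amplitude of the cotangent
complex of $BG_x$, the vanishing of its $\operatorname{Ext}$ groups, and the
deformation theory of group schemes in \cite[Exp.~III]{sga3}. For smooth $G_x$
one may instead use the classical obstruction class in an $H^2$ with
coefficients in the Lie algebra. The \'etale local theorems of Alper, Hall and
Rydh \cite{ahr1, ahr2} are much stronger, but they too start from infinitesimal
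deformation theory. In characteristic zero there are related splitting theorems
for tensor categories, due to Andr\'e, Kahn and O'Sullivan
\cite{ak, osullivan}.

We replace the deformation theory by the following observation
(Lemma \ref{minimal}). On a thickening of $BG$, a smallest subsheaf mapping onto
a given representation of $G$ restricts to exactly that representation. We apply
this to two sheaves.
\begin{enumeratea}
\item In the direct image of the structure sheaf of an atlas, the smallest
subsheaf is a \emph{vector bundle} extending the representation.
\item In the ideal of a copy of $BG$, the smallest subsheaf mapping onto the
conormal bundle cuts out a \emph{smooth slice}.
\end{enumeratea}
The theorem follows at once. A torsor is a vector bundle together with a section
of a smooth morphism, and (a) and (b) extend these two pieces of data. Applied
to an orbit in a Grassmannian, (b) also extends the group. The argument is the
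same for smooth and non-smooth stabilizers and in all characteristics. Its
inputs are the general facts listed in Section \ref{background}, none of which
concerns deformations of torsors or groups.

The individual devices are old. Passing to a minimal subobject is the classical
construction of projective covers \cite[\S 14.3]{serre}. Cutting out a slice by
equivariantly chosen equations is Luna's idea \cite{luna}, and the Grassmannian
comes from Chevalley's theorem on stabilizers. Reduction to $\GL_r$ is standard
(compare \cite{ahr2}), as is deforming a subgroup through its homogeneous space
(see for instance \cite{sotto}). The extension statements we prove for vector
bundles, sections and groups are also known through obstruction theory; see
\cite[\S 2.2]{mathur} and \cite{ahr2}. What we contribute is their derivation
from Lemma \ref{minimal}, which we have not seen elsewhere.

\begin{remark} \label{normalization}
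The condition in order zero is implicit in \cite{alper}, where the proof starts
from the tautological torsor. Uniqueness fails without it: the actions of $\GG_m$
on $\Spec k[t]/(t^2)$ with weights $1$ and $-1$ have isomorphic quotient stacks.
\end{remark}

\begin{remark} \label{component}
Part (ii) is printed in \cite{alper} with $\cX_n \times_S S'$ in place of
$\cX'_n$. The proof there identifies $\cG_\xi \times_S S'$ with $BG_x$, and in
that situation the two stacks are equal. In general one must pass to the
component. For example, take $S = \Spec \QQ$, $k = \QQ(\sqrt 2)$ and
$S' = \Spec k$. Let $\cX = BT$, where $T$ is the norm one torus of
$k(\sqrt[4]{2})/k$. Then $\cX \times_S S' = BT \sqcup BT^\sigma$, where the
conjugate torus $T^\sigma$ is not isomorphic to $T$. This is not a quotient by
$T$ over $k$, since the stabilizers of $k$-points of such a quotient are
subgroups of $T$.
\end{remark}

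\section{Background} \label{background}

We keep the conventions of \cite{alper}. In particular, diagonals of Artin
stacks are quasi-compact and separated, and torsors are taken in the fppf
topology. A flat, finitely presented, affine group scheme $G$ over a ring is
\emph{linearly reductive} if $\Gamma(BG,-)$ is exact on quasi-coherent sheaves.
Over a field, every surjection $V \to W$ of finite-dimensional representations
then splits, because $\operatorname{Hom}_G(W,V) \to \operatorname{Hom}_G(W,W)$
is surjective.

\subsection{Standard facts} We use the following.

\begin{enumerate}[\upshape (F1)]
\item \emph{Nakayama's lemma and the local criterion for flatness.} Let $I$ be a
nilpotent ideal in a ring $A$. Let $u \colon M \to P$ be a map of arbitrary
$A$-modules, with reduction $\bar u$ modulo $I$.
\begin{enumeratea}
\item If $\bar u$ is surjective, so is $u$.
\item If $\bar u$ is bijective and $P$ is flat, then $u$ is bijective.
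\item If $u$ and $\bar u$ are injective, $P$ is flat, and the cokernel of
$\bar u$ is flat over $A/I$, then $M$ is flat.
\end{enumeratea}
In (c) we have $\Tor_1^A(P/M,A/I) = \ker \bar u = 0$, so $P/M$ is flat by
\cite[Thm.~22.3]{matsumura}, and hence so is $M$. These statements pass to
quasi-coherent sheaves on stacks by working on smooth charts.

\item A noetherian Artin stack whose reduction is an affine scheme is an affine
scheme (\cite[Thm.~2.2.5]{conrad} and \cite[III.3.3]{knutson}).

\item A quasi-coherent sheaf on a noetherian Artin stack is the union of its
coherent subsheaves \cite[Prop.~15.4]{lmb}.

\item \emph{The Jacobian criterion} \cite[IV.17.12.1]{ega}. Let $W \to T$ be a
smooth morphism of locally noetherian schemes and $Z \subseteq W$ a closed
subscheme. If $Z$ is smooth over $T$, its conormal sheaf is locally a direct
summand of $\Omega_{W/T}|_Z$. Conversely, $Z$ is smooth over $T$ at $w$ if its
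ideal is generated at $w$ by functions with linearly independent differentials
in $\Omega_{W/T} \otimes k(w)$.

\item An affine group scheme of finite type over a field $k$ is a closed
subgroup of some $\GL_r$. If $\GL_r$ acts on a $k$-scheme of finite type, the
orbit of a $k$-point with scheme-theoretic stabilizer $G$ is a smooth locally
closed subscheme isomorphic to $\GL_r/G$ \cite[II.2.3 and III.3.5]{dg}.
\end{enumerate}
We also use the fibral criterion for flatness \cite[IV.11.3.10]{ega}. The usual
limit arguments \cite[IV.8 and IV.17.7.8]{ega} are needed only when $S$ is not
locally noetherian.

\subsection{Fat points}

\begin{defn}
A \emph{fat point} is a noetherian Artin stack $\cX$ such that
$\cX_{\red} \cong BG$ for a linearly reductive group scheme $G$ over a field. We
write $\fn \subseteq \oh_\cX$ for the nilpotent ideal of $\cX_{\red}$.
\end{defn}

Nonempty closed substacks and noetherian nilpotent thickenings of fat points are
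fat points. A coherent sheaf on a fat point has finite length, since the graded
pieces of its $\fn$-adic filtration are finite-dimensional representations of
$G$. Every quasi-coherent sheaf on $\cX_{\red}$ is flat, since $BG$ has a
faithfully flat cover by the spectrum of a field.

\section{Minimal subsheaves}

\subsection{The basic lemma}

\begin{lem} \label{minimal}
Let $\cX$ be a fat point, $\bar\cX \subseteq \cX$ a nonempty closed substack with
ideal $\cI$, and $\cV$ a vector bundle on $\bar\cX$. For any surjection
$\cF \to \cV$ of quasi-coherent $\oh_\cX$-modules, there is a coherent subsheaf
$\cE \subseteq \cF$ such that $\cE/\cI\cE \to \cV$ is an isomorphism.
\end{lem}

\begin{proof}
By (F3), some coherent subsheaf of $\cF$ maps onto $\cV$. Let $\cE$ be one of
least length. The surjection of representations $\cE/\fn\cE \to \cV/\fn\cV$ has a
section. The preimage in $\cE$ of the image of this section still maps onto
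$\cV$ by (F1a), so it is all of $\cE$. Thus $\cE/\fn\cE \to \cV/\fn\cV$ is an
isomorphism, and (F1b) on $\bar\cX$ finishes the proof.
\end{proof}

\begin{cor} \label{exact}
If $\cX$ is a fat point, then $\Gamma(\cX,-)$ is exact on quasi-coherent sheaves.
\end{cor}

\begin{proof}
Given a surjection $\cF \to \cF'$ and a section $\oh_\cX \to \cF'$, the lemma with
$\cI = 0$ splits the surjection $\cF \times_{\cF'} \oh_\cX \to \oh_\cX$. This lifts
the section.
\end{proof}

\subsection{Vector bundles}

\begin{prop} \label{bundles}
Let $\cX$ be a fat point and $\bar\cX$ a nonempty closed substack. Every vector
bundle $\cV$ on $\bar\cX$ extends to a vector bundle on $\cX$.
\end{prop}

\begin{proof}
Choose a smooth morphism $p \colon T \to \cX$ from a nonempty affine scheme, small
enough that $\bar p^{\,*}\cV$ is free, say of rank $r$. Here $\bar p$ is the base
change of $p$ to $\bar\cX$. The morphism $p$ is surjective because $\cX$ has one
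point, and it is affine by (F2) because $BG$ has affine diagonal. Hence
$\cF = p_*\oh_T^{\oplus r}$ is flat and
$\cF/\cI\cF \cong \bar p_*\bar p^{\,*}\cV$, where $\cI$ is the ideal of $\bar\cX$.

By faithful flatness, the adjunction map $\cV \to \cF/\cI\cF$ is injective and
remains injective modulo $\fn$. Apply Lemma \ref{minimal} to the preimage of $\cV$
in $\cF$. We obtain a coherent subsheaf $\cE \subseteq \cF$ with
$\cE/\cI\cE = \cV$ inside $\cF/\cI\cF$. Then $\cE/\fn\cE \to \cF/\fn\cF$ is
injective, and its cokernel is flat over $\cX_{\red}$, like every quasi-coherent
sheaf there. By (F1c) the coherent sheaf $\cE$ is flat, so it is a vector bundle.
\end{proof}

\subsection{Slices}

\begin{prop} \label{slices}
Let $\cY \to \cX$ be a smooth morphism of noetherian Artin stacks, and let
$\bar\cX \subseteq \cX$ be a closed substack with nilpotent ideal. Suppose that
$\bar\cZ \subseteq \cY \times_\cX \bar\cX$ is a locally closed substack which is a
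fat point and is smooth over $\bar\cX$. Then there is a locally closed substack
$\cZ \subseteq \cY$, smooth over $\cX$, with $\cZ \times_\cX \bar\cX = \bar\cZ$.
\end{prop}

\begin{proof}
Shrink $\cY$ so that $\bar\cZ$ is closed. Let
$\cI \subseteq \cJ \subseteq \oh_\cY$ be the ideals of $\cY \times_\cX \bar\cX$ and
$\bar\cZ$, and choose $m \ge 1$ with $\cI^m = 0$. The conormal sheaf
$\cN = \cJ/(\cJ^2 + \cI)$ is a vector bundle on $\bar\cZ$ by (F4). Apply
Lemma \ref{minimal} to the surjection $\cJ/\cJ^{m+1} \to \cN$, on the fat point
defined by $\cJ^{m+1}$. This gives an ideal $\cK$ with
\[
\cJ^{m+1} \subseteq \cK \subseteq \cJ
\qquad \text{and} \qquad
\cK/(\cJ\cK + \cJ^{m+1}) \xrightarrow{\ \sim\ } \cN .
\]
In particular $\cJ = \cK + \cI + \cJ^2$, and iterating gives
$\cJ = \cK + \cI + \cJ^{m+1} = \cK + \cI$. It follows that $\cJ^m \subseteq \cK$,
so $\cJ^{m+1} \subseteq \cJ\cK$. Therefore
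\[
\cK + \cI = \cJ \qquad \text{and} \qquad \cK/\cJ\cK \xrightarrow{\ \sim\ } \cN .
\]

Let $\cZ$ be defined by $\cK$. The first relation says that
$\cZ \times_\cX \bar\cX = \bar\cZ$. To check smoothness, pull back to smooth charts
$T \to \cX$ and $W \to \cY \times_\cX T$, and let $w \in W$ lie over $\cZ$. By the
second relation and Nakayama's lemma, $\cK_w$ is generated by lifts
$f_1, \dots, f_c$ of a basis of $\cN_w$. Since $\bar\cZ$ is smooth over $\bar\cX$,
the $df_i$ are linearly independent in $\Omega_{W/T} \otimes k(w)$. So $\cZ$ is
smooth over $\cX$ by (F4).
\end{proof}

\begin{cor} \label{sections}
Let $\cX$ be a fat point and $\bar\cX$ a nonempty closed substack. If
$\cY \to \cX$ is representable, smooth, separated and of finite type, then every
section over $\bar\cX$ extends to a section over $\cX$.
\end{cor}

\begin{proof}
The section is a closed substack $\bar\cZ \subseteq \cY \times_\cX \bar\cX$
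isomorphic to $\bar\cX$. Extend it to $\cZ$ by Proposition \ref{slices}. Then
$\cZ \to \cX$ is flat and is an isomorphism over $\bar\cX$. It is therefore affine
by (F2), and an isomorphism by (F1b).
\end{proof}

\section{Local quotient structure}

\subsection{Extension of the stabilizer}

\begin{prop} \label{groups}
Let $(R,\fm,k)$ be a local ring, put $R_n = R/\fm^{n+1}$, and let
$G \subseteq \GL_{r,k}$ be a linearly reductive closed subgroup scheme. There are
flat, finitely presented, linearly reductive closed subgroup schemes
$G_n \subseteq \GL_{r,R_n}$, with $G_0 = G$ and $G_n \otimes R_{n-1} = G_{n-1}$,
such that $\GL_{r,R_n}/G_n$ is a smooth quasi-projective $R_n$-scheme.
\end{prop}

\begin{proof}
We may assume that $R$ is noetherian. Indeed, $G$ is defined by finitely many
equations, so it descends to the residue field of a noetherian local subring of
$R$. Linear reductivity descends along field extensions, and the conclusion is
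stable under base change.

We first recall Chevalley's construction. Let $P$ be the free $\ZZ$-module of
polynomials of degree at most $d$ in the matrix entries, with $\GL_r$ acting by
right translation. For large $d$, the subspace $L \subseteq P \otimes k$ of
polynomials vanishing on $G$ generates the ideal of $G$. The scheme-theoretic
stabilizer of $L$ is then $G$: certainly $G$ preserves $L$, and if $g$ preserves
$L$, then $f(g) = (gf)(1) = 0$ for all $f \in L$. Let $\Gr$ be the Grassmannian
of $P$ over $\ZZ$. By (F5), the orbit $O_0 \subseteq \Gr_k$ of $w_0 = [L]$ is smooth
and locally closed, and $[O_0/\GL_r] = BG$ is a fat point.

Apply Proposition \ref{slices} successively to the smooth morphisms
$[\Gr_{R_n}/\GL_r] \to \Spec R_n$. We obtain invariant locally closed subschemes
$O_n \subseteq \Gr_{R_n}$, smooth over $R_n$, with
$O_n \otimes R_{n-1} = O_{n-1}$. By smoothness, $w_0$ lifts to compatible points
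$w_n \in O_n(R_n)$. The orbit map $\GL_{r,R_n} \to O_n$ of $w_n$ is faithfully
flat, because this holds on the closed fiber. Hence the stabilizer $G_n$ of $w_n$
is flat over $R_n$, and $\GL_{r,R_n}/G_n = O_n$. Finally, $BG_n$ is a fat point,
so $G_n$ is linearly reductive by Corollary \ref{exact}.
\end{proof}

\subsection{Extension of torsors}

\begin{prop} \label{torsors}
Let $H \subseteq \GL_{r,A}$ be a flat, finitely presented, closed subgroup scheme
over a ring $A$, such that $\GL_{r,A}/H$ is a smooth quasi-projective $A$-scheme.
Let $\cX$ be a fat point over $A$ and $\bar\cX$ a nonempty closed substack.
\begin{enumeratei}
\item Every $H$-torsor over $\bar\cX$ extends to $\cX$.
\item If $H$ is smooth, any isomorphism over $\bar\cX$ between two $H$-torsors on
$\cX$ extends to $\cX$.
\end{enumeratei}
\end{prop}

\begin{proof}
An $H$-torsor amounts to a rank $r$ vector bundle, with frame bundle $\cP$,
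together with a section of $\cP/H$. Extend the bundle by
Proposition \ref{bundles}. The morphism $\cP/H \to \cX$ is locally a product with
$\GL_{r,A}/H$, so the section extends by Corollary \ref{sections}. For (ii), the
sheaf of isomorphisms between the two torsors is locally isomorphic to $H$. It is
thus smooth and affine over $\cX$, and Corollary \ref{sections} applies again.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Part (i) is the case $S' = S = \Spec k$ of part (ii), so we prove (ii). Write
$S'_n = \Spec R_n$.

\smallskip
\emph{The stacks $\cX'_n$ are fat points.} The stack $\cG_\xi$ is a gerbe over a
field $k(\xi)$ with $k(s) \subseteq k(\xi) \subseteq k$. Hence
$\cG_\xi \times_S S'$ is a gerbe over $\Spec k(\xi) \times_S S'$, which is a
disjoint union of spectra of fields. The one under $(x,s')$ contains $k(s') = k$
and embeds in $k$, so it is $k$. Thus $\cX'_0$ is a gerbe over $k$ with the section
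$(x,s')$, that is, $\cX'_0 = BG_x$. Its ideal $\fn$ in $\cX'_n$ satisfies
$\fn^{n+1} = 0$ and contains the image of $\fm_{s'}$. So $\cX'_n$ is a fat point
over $R_n$.

\smallskip
\emph{Existence.} Embed $G_x$ in some $\GL_{r,k}$, and let $G_n$ be given by
Proposition \ref{groups}. Being flat, $G_n$ is smooth if $G_x$ is. By
Proposition \ref{torsors}(i), the tautological torsor $U_0 = \Spec k \to BG_x$
extends successively to compatible $G_n$-torsors $U_n \to \cX'_n$. Each $U_n$ is a
noetherian stack with reduction $\Spec k$, hence an affine scheme by (F2). The
torsor structure gives $\cX'_n \cong [U_n/G_n]$.

\smallskip
\emph{Uniqueness of $U_n$.} From now on $G_x$ is smooth. Two presentations as in
the theorem are two $G_n$-torsors over $\cX'_n$ that agree over $\cX'_0$. They are
isomorphic by Proposition \ref{torsors}(ii).

\smallskip
\emph{Uniqueness of $G_n$.} Let $H$ be any smooth group scheme over $R_n$ with
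closed fiber $G_x$. It is affine, being a nilpotent thickening of $G_x$. The ring
$R_n$ is the filtered union of its Artinian local subrings, so by a limit argument
we may assume that it is Artinian. Then $BH$ is a fat point with reduction $BG_x$.
By Proposition \ref{torsors}(i), the tautological torsor on $BG_x$ extends to a
$G_n$-torsor on $BH$. Its pullback along $\Spec R_n \to BH$ is trivialized over
$k$, and this trivialization lifts to $R_n$ because $G_n$ is smooth. The action of
$H$ on the trivialized torsor is a homomorphism $H \to G_n$ which is the identity
on the closed fiber. Since $H$ is flat, this homomorphism is an isomorphism by
(F1b).
\end{proof}

\end{document}
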